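# The Exact Value of Hints in Repeated First-Price Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online display advertising is sold largely through first-price auctions, where a bidder must learn how far to shade her bids. Zhang, Han, Zhou, Flores and Weissman studied this problem when the bidder receives a hint about the highest competing bid, and found the minimax regret up to logarithmic factors. We determine it up to absolute constants in all of their settings: single hints and hint intervals, fixed and varying private values, and sparse competing bids. Some of the logarithms disappear and others turn out to be necessary. In particular, the minimax regret without hints against Lipschitz bidding policies is $\Theta(\sqrt T\log^{3/4}T)$, improving both the known upper bound $O(\sqrt T\log T)$ and the known lower bound $\Omega(\sqrt T)$. Our algorithms run in polynomial time and need no parameter other than the horizon.

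## 1 Introduction

Since the major ad exchanges adopted first-price auctions, advertisers have had to trade the chance of winning against the price paid. Online learning offers a way to do so without a model of the competitors. Regret bounds are known for binary feedback [BGM+19], censored feedback [HZW20], strategic environments [KSS24] and dynamic benchmarks [HFY+25]. With full feedback and arbitrary values and competing bids, Han et al. [HZF+20] obtained regret $O(\sqrt T\log T)$ against all Lipschitz policies, with a lower bound of $\Omega(\sqrt T)$.

In practice a bidder often has a forecast of the highest competing bid. Zhang et al. [ZHZ+22] modelled it as a hint with total error $L$, measured in the $q$-th moment. They distinguished a single hint from a hint interval, which also reveals the accuracy of each forecast. They also treated competing bids that take only $K$ values. To our knowledge, the logarithmic gaps in [HZF+20] and [ZHZ+22] have remained open. Later work on predictions [Tan25] concerns a different feedback model and benchmark.

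We close all of these gaps. Let $S=T^{1/(q+1)}L^{q/(q+1)}$ for hint intervals and $S=\sqrt{TL}$ for single hints.

| Setting | Previous bounds | Minimax regret, up to constants |
|---|---|---|
| Fixed value, intervals | $\sqrt S$ to $\sqrt{S\log T}$ | $\min\{S,\sqrt{S\min\{q,\log(eT/L)\}}\}$ |
| Fixed value, single hints | $(TL)^{1/4}$ to $(TL)^{1/4}\sqrt{\log T}$ | $(TL)^{1/4}$ |
| Varying values, intervals | $\widetilde\Theta(\min\{S,\sqrt T\})$ | $\min\{S,\sqrt T\log^{3/4}(e+S/\sqrt T)\}$ |
| Varying values, single hints | $\widetilde\Theta(\sqrt T)$ | $\sqrt T\log^{3/4}(eL)$ |
| $K$-sparse bids | $\widetilde\Theta(\min\{S,\sqrt{KS},\sqrt T\})$ | Theorem 5 |
| No hints | $\sqrt T$ to $\sqrt T\log T$ | $\sqrt T\log^{3/4}T$ |

## 2 Problem Formulation

There are $T\ge2$ rounds. In round $t$ the bidder sees a value $v_t\in[0,1]$ and a hint $h_t\in[0,1]$, and bids $b_t\in[0,v_t]$. She then sees the highest competing bid $m_t\in[0,1]$ and earns
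$$r(b_t;v_t,m_t)=(v_t-b_t)\mathbf 1\{b_t\ge m_t\}.$$
An *environment* is a possibly random sequence $(v_t,m_t,h_t,\sigma_t)_{t\le T}$, independent of the bidder's coins, such that
$$\mathbb E\big[|h_t-m_t|^q\mid\sigma_t\big]\le\sigma_t^q,\qquad \mathbb E\sum_t\sigma_t\le L. \tag{1}$$
Here $L\in[1,T]$ and $q\in[1,\infty]$. For $q=\infty$ the first condition means $|h_t-m_t|\le\sigma_t$. With *hint intervals* the bidder sees $\sigma_t$ before bidding. With *single hints* she never sees it.

Let $\mathcal F$ be the class of nondecreasing 1-Lipschitz maps $[0,1]\to[0,1]$. The regret of a policy $\pi$ is
$$\mathrm{Reg}(\pi)=\mathbb E\Big[\sup_{f\in\mathcal F}\sum_t r(f(v_t);v_t,m_t)-\sum_t r(b_t;v_t,m_t)\Big].$$
The minimax regret $R^*$ is its infimum over policies of the supremum over the environments under consideration. Our lower bounds for hint intervals satisfy $\sum_t\sigma_t\le L$ surely. Those for single hints meet the budget in expectation, as in [ZHZ+22].

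Put $\alpha=1/(q+1)$ for hint intervals and $\alpha=1/2$ for single hints, so that $S=T^\alpha L^{1-\alpha}\in[1,T]$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants, independent in particular of $q$.

It is convenient to allow any real bid $b$, with reward $\rho_t(b)=(v_t-b)_+\mathbf 1\{b\ge m_t\}\in[0,1]$. The projection of $b$ onto $[0,v_t]$ earns at least $\rho_t(b)$, and $r(b;v_t,m_t)\le\rho_t(b)$. It therefore suffices to prove upper bounds for $\rho_t$. This reward is one-sided Lipschitz:
$$\rho_t(b')\ge\rho_t(b)-(b'-b)\qquad(b'\ge b). \tag{2}$$
Each of our bidding rules computes a distribution of bids from the observed data, and its *reward* is the mean under that distribution. Its *loss* is $(v_t-m_t)_+$ minus its reward.

## 3 Exact Regret with Single Hints and Hint Intervals

### 3.1 Online Learning with Hints and Chaining

Predictions of losses are usually exploited by optimistic updates [RS13, WLA20]. In first-price auctions, a good prediction of $m_t$ does not give a good prediction of the discontinuous reward. Zhang et al. [ZHZ+22] therefore add an expert who bids slightly above the hint, and we keep this idea. From [HZF+20] we take the observation that, by (2), the top of a short interval of bids is a nearly optimal expert. That paper combines this observation with the algorithmic chaining of [CGGG17]. Our aggregation rule is ML-Prod [GSvE14].

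The exponent $3/4$ is familiar from the discrepancy of random points in the plane and from up-right matching [Sho86, RT88, LS89, CS91, Tal14]. Our lower bound adapts the multiscale perturbation of a curve used in that literature. Our upper bound exploits the same geometry online, for arbitrary sequences, through a form of Jones's square-sum estimate [Jon90]. The binary searches in the lower bounds follow the block argument of [BPS09]. All the facts we need are proved below.

### 3.2 The Regret Gap for a Fixed Private Value

**Theorem 1.** *If $v_t\equiv1$ and the bidder observes hint intervals, then*
$$R^*\asymp\min\Big\{S,\ \sqrt{S\cdot\min\{q,\log(eT/L)\}}\Big\}.$$

**Theorem 2.** *If $v_t\equiv1$ and the bidder observes single hints, then $R^*\asymp(TL)^{1/4}$ for every $q$.*

For bounded $q$, the factor $\sqrt{\log T}$ in [ZHZ+22, Theorems 1 and 2] can thus be removed. It cannot be removed uniformly in $q$: for $q=\infty$ the rate is $\min\{L,\sqrt{L\log(eT/L)}\}$. Up to constants, a single hint is worth exactly as much as an interval with $q=1$.

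### 3.3 Algorithm for Section 3.2

We use four building blocks.

**ML-Prod.** Expert $a$ has a prior weight $p_a$, with $\sum_a p_a\le1$, and a rate $\eta_a\in(0,\frac12]$. Start with $W_a=p_a$ and follow $a$ with probability proportional to $\eta_aW_a$. After round $t$, multiply $W_a$ by $1+\eta_a(r_{t,a}-\hat r_t)$. Here $r_{t,a}$ is the reward of $a$ and $\hat r_t$ is the reward of the mixture.

**Good$(\Delta)$.** This rule combines a bounded number of experts. One of them, the *top expert*, is never more than $\Delta$ worse than any other in a round. Restart ML-Prod in phases $i=0,1,\dots$ of $\lceil2^i/\Delta\rceil$ rounds. Give each expert rate $2^{-1-i/2}$, add a second copy of the top expert with rate $\frac12$, and use a uniform prior.

**Const$(A)$**, for a closed interval $A$ of bids. If $|A|\le1/T$, bid $\max A$. Otherwise run Good$(|A|)$ on the top expert $\max A$ and the Const rules of the two halves of $A$.

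**Hint.** For $1\le i\le\lceil\log_2T\rceil$, put $\alpha_i=\min\{\frac12,i/\log_2T\}$ and $q_i=1/\alpha_i-1$. For $0\le j\le\lceil\log_2T\rceil$, expert $(i,j)$ bids
$$h_t+\sigma_t^{1-1/q_i}\big(2^{-j}(1-h_t)\big)^{1/q_i}.$$
Run ML-Prod on these experts with priors $2^{-i-j-1}$ and rates $\frac12$. With single hints, use only the experts $h_t+2^{-j}(1-h_t)$, with priors $2^{-j-1}$. Let $G_t$ be the cumulative loss of Hint after round $t$.

> **Algorithm 1 (fixed value).** Run Hint throughout. Epoch $i$ consists of the rounds with $2^i\le1+G_{t-1}<2^{i+1}$. At its start, let $c_i\in[0,1]$ be a best fixed bid for all earlier rounds, and put $\delta_i=2^i/T$. Start a new ML-Prod on the following experts:
>
> - Hint, with prior $\frac12$ and rate $\frac12$.
> - For each integer $d$ such that $A_d=[c_i+d\delta_i,\,c_i+(d+1)\delta_i]$ meets $[0,1]$, a fresh Const$(A_d)$. Its prior is $p_d=\frac1{8(1+|d|)^2}$ and its rate is $\min\{\frac12,\sqrt{2^{-i}\log(1/p_d)}\}$.

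The main idea is that a bid which can still cause regret must lie close to the current leader $c_i$. It therefore has a large prior weight. Theorems 1 and 2 are proved in Appendix B.

### 3.4 Varying Private Values

**Theorem 3.** *For arbitrary values and hint intervals,*
$$R^*\asymp\min\big\{S,\ \sqrt T\log^{3/4}(e+S/\sqrt T)\big\}.$$

**Theorem 4.** *For arbitrary values and single hints, $R^*\asymp\sqrt T\log^{3/4}(eL)$ for every $q$.*

Both theorems remain true if $\mathcal F$ is replaced by the class of all 1-Lipschitz maps $[0,1]\to[0,1]$. Taking $L=T$, which permits the empty hints $h_t=0$, $\sigma_t=1$, settles the problem of [HZF+20].

**Corollary 1.** *Without hints, the minimax regret against 1-Lipschitz policies, monotone or not, is $\Theta(\sqrt T\log^{3/4}T)$.*

The bounds in [ZHZ+22] suggest that one should either follow the hints or ignore them. At the present precision, hints help gradually. For example, single hints with $L=\log T$ reduce the regret to order $\sqrt T(\log\log T)^{3/4}$.

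## 4 Exploiting Sparse Competing Bids

### 4.1 Exact Minimax Regret with Sparsity

**Theorem 5.** *Let $2\le K\le\infty$. Suppose that the values are arbitrary and that $m_1,\dots,m_T$ take at most $K$ distinct values. For both kinds of hints, $R^*\asymp\min\{S,\Phi\}$, where*
$$\Phi=\begin{cases}\sqrt{KS\log\dfrac{eT}{KS}}, & KS\le T,\\[3mm] \sqrt T\,\log^{3/4}\Big(e+\min\{K,\sqrt T\}\dfrac ST\Big), & KS>T.\end{cases}$$

Theorems 3 and 4 are the case $K=\infty$. Theorem 5 also shows that the term $\sqrt T$ in the upper bound of [ZHZ+22, Theorem 5] holds only up to a logarithmic factor.

### 4.2 A Meta Algorithm Adaptive to $L$, $q$ and $K$

The algorithm has two layers. The upper layer uses the hints to locate the best policy coarsely. The lower layer refines it inside slanted tubes, whose widths adapt to how nearly affine the policy is.

**Tubes.** A *node* consists of a dyadic interval $I$ of values, an affine function $\ell$, a width $\omega>0$, and closed intervals $B(v)$ of length at most $2\omega$ for $v\in I$. Dyadic intervals are half-open, except at $1$.

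A *child* of this node lives on one half $I'$ of $I$. It is specified by:

- an affine $\ell'$ such that $\ell'-\ell$ lies in $\frac\omega8\{-8,\dots,8\}$ at both endpoints of $I'$;
- a width $\omega'\in\frac\omega8\{1,\dots,17\}$.

Its interval $B'(v)$ is the projection of $[\ell'(v)-\omega',\ell'(v)+\omega']$ onto $B(v)$.

A node acts only in rounds with $v_t\in I$, and always bids in $B(v_t)$. If $|I|\le1/T$, it bids $\max B(v_t)$. Otherwise it runs Good$(2\omega)$ on the following experts:

1. The top expert $\max B(v_t)$.
2. Const$([\ell(x)-\omega,\ell(x)+\omega])$, where $x$ is the left endpoint of $I$. Its bids are projected onto $B(v_t)$, and it learns from the rewards of the projected bids.
3. For each pair of children, one on each half of $I$, the expert that follows the child whose interval contains $v_t$.

**Skeletons.** Let $N=2^i\le T$, and call the dyadic intervals of length $1/N$ *cells*. An $(N,k)$-*skeleton* divides $[0,1]$ into $k$ consecutive *pieces*, each a union of cells. It assigns them levels $z_1,\dots,z_k\in\{0,\dots,N\}$ with $z_1+\sum_{j\ge2}|z_j-z_{j-1}|\le2N$.

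On a piece with level $z$, put $A=[\frac{z-1}N,\frac{z+1}N]$. If the piece is one cell, the skeleton runs the node with $\ell\equiv z/N$, $\omega=1/N$ and $B\equiv A$. Otherwise it runs Const$(A)$ on the rounds whose value lies in the piece.

> **Algorithm 2 (varying values).** Run ML-Prod on Hint and all skeletons.
>
> - Hint has prior $\frac12$ and rate $\frac12$.
> - The $(2^i,k)$-skeletons share the prior mass $2^{-i-k-2}$ equally. With $N=2^i$ and $H(N,k)=k\log(eN/k)$, each has rate $\min\{\frac12,\sqrt{H(N,k)N/T}\}$.

**Theorem 6.** *Algorithm 1 attains the upper bounds of Theorems 1 and 2. Algorithm 2 attains those of Theorems 3–5. Neither uses $L$, $q$, $K$ or the support of the competing bids. Both need only polynomially many operations on real numbers.*

Theorems 3–5 and the running times are proved in Appendix C.

## 5 Conclusion

We have determined the minimax regret of bidding with hints up to absolute constants, for all $T$, $L$, $q$ and $K\ge2$ in the ranges above. The polynomial running time of Algorithm 2 has a large degree. It remains open whether the optimal rate can be attained in the $O(T^{3/2})$ time of the algorithm in [HZF+20].

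## References

[BGM+19] S. Balseiro, N. Golrezaei, M. Mahdian, V. Mirrokni, J. Schneider. Contextual bandits with cross-learning. NeurIPS 2019.

[BPS09] S. Ben-David, D. Pál, S. Shalev-Shwartz. Agnostic online learning. COLT 2009.

[CGGG17] N. Cesa-Bianchi, P. Gaillard, C. Gentile, S. Gerchinovitz. Algorithmic chaining and the role of partial feedback in online nonparametric learning. COLT 2017.

[CS91] E. G. Coffman, P. W. Shor. A simple proof of the $O(\sqrt n\log^{3/4}n)$ upright matching bound. SIAM J. Discrete Math. 4, 1991.

[GSvE14] P. Gaillard, G. Stoltz, T. van Erven. A second-order bound with excess losses. COLT 2014.

[HFY+25] Z. Hu, X. Fan, Y. Yao, J. Zhang, Z. Zhou. Learning to bid in non-stationary repeated first-price auctions. arXiv:2501.13358.

[HZF+20] Y. Han, Z. Zhou, A. Flores, E. Ordentlich, T. Weissman. Learning to bid optimally and efficiently in adversarial first-price auctions. arXiv:2007.04568.

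[HZW20] Y. Han, Z. Zhou, T. Weissman. Optimal no-regret learning in repeated first-price auctions. arXiv:2003.09795.

[Jon90] P. W. Jones. Rectifiable sets and the traveling salesman problem. Invent. Math. 102, 1990.

[KSS24] R. Kumar, J. Schneider, B. Sivan. Strategically-robust learning algorithms for bidding in first-price auctions. EC 2024.

[LS89] T. Leighton, P. Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. Combinatorica 9, 1989.

[RS13] A. Rakhlin, K. Sridharan. Online learning with predictable sequences. COLT 2013.

[RT88] W. T. Rhee, M. Talagrand. Exact bounds for the stochastic upward matching problem. Trans. Amer. Math. Soc. 307, 1988.

[Sho86] P. W. Shor. The average-case analysis of some on-line algorithms for bin packing. Combinatorica 6, 1986.

[Tal14] M. Talagrand. *Upper and Lower Bounds for Stochastic Processes*. Springer, 2014.

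[Tan25] J. Tandiary. Optimizing bidding strategies in first-price auctions in binary feedback setting with predictions. arXiv:2506.15817.

[WLA20] C.-Y. Wei, H. Luo, A. Agarwal. Taking a hint: how to leverage loss predictors in contextual bandits? COLT 2020.

[ZHZ+22] W. Zhang, Y. Han, Z. Zhou, A. Flores, T. Weissman. Leveraging the hints: adaptive bidding in repeated first-price auctions. NeurIPS 2022; arXiv:2211.06358.

## Appendix A. Guarantees for the Building Blocks

For single hints, read $q=1$ in all the upper-bound proofs. This is legitimate because (1) for any $q$ implies (1) for $q=1$.

**Lemma 1.** *Let the rewards lie in $[0,1]$, and let $U_t\in[\max_a r_{t,a},1]$. Put $\Lambda_a=\sum_t(U_t-r_{t,a})$, $\Lambda=\sum_t(U_t-\hat r_t)$ and $H_a=\log(1/p_a)$.*

*(a) ML-Prod satisfies $\Lambda-\Lambda_a\le H_a/\eta_a+2\eta_a\Lambda$.*

*(b) If $\eta_a=\frac12$, then $\Lambda\le3\Lambda_a+4H_a$.*

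*(c) After any number $n$ of rounds, Good$(\Delta)$ has regret $O(1+\sqrt{n\Delta})$ against each of its experts.*

*Proof.* We first recall the argument of [GSvE14, Theorem 1]. Put $x_t=r_{t,a}-\hat r_t$. The update preserves the sum of the weights, so $W_a\le1$. Since $\log(1+y)\ge y-y^2$ for $y\ge-\frac12$,
$$\Lambda-\Lambda_a=\sum_tx_t\le \frac{H_a}{\eta_a}+\eta_a\sum_tx_t^2\le \frac{H_a}{\eta_a}+\eta_a(\Lambda+\Lambda_a).$$
The last step uses $x_t^2\le|x_t|\le(U_t-\hat r_t)+(U_t-r_{t,a})$. This gives (b). It also gives (a) when $\Lambda_a\le\Lambda$, and (a) is trivial otherwise.

For (c), take $U_t=\max_ar_{t,a}$. In phase $i$ the top expert has $\Lambda_a\le2^i+1$. Then (b) gives $\Lambda\lesssim2^i$, and (a) gives regret $O(2^{i/2})$ in that phase. Phase $i\ge1$ is reached only if $2^{i-1}\le n\Delta$. Summing over phases proves (c). ∎

**Lemma 2.** *On any $n\le T$ reward functions with values in $[0,1]$ that satisfy (2), Const$(A)$ has regret $O(1+\sqrt{n|A|})$ against every $b\in A$.*

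*Proof.* Follow the halves containing $b$ until reaching an interval $A'$ with $n|A'|\le1$. By (2), $\max A'$ has regret at most $1$, so Const$(A')$ has regret $O(1)$. By Lemma 1(c), each earlier interval $A''$ adds $O(\sqrt{n|A''|})$. These terms decrease geometrically. ∎

**Lemma 3.** *Let $Y_t=\sum_{s\le t}(1-m_s)$. There is a random variable $Z\ge1$ with $\mathbb EZ=O(1)$ such that, for all $t\ge0$,*
$$1+G_t\le Z\max\{L^{1-\alpha}Y_t^\alpha,\ L,\ \log(eS)\}. \tag{3}$$
*In particular, $1+G_T\le ZS$.*

*Proof.* For hint intervals take $i=\max\{1,\lceil\alpha\log_2T\rceil\}$, and put $\alpha'=\alpha_i$ and $q'=q_i$. Then
$$\alpha\le\alpha'\le\alpha+1/\log_2T,\qquad q'\le q,\qquad i\le1+\log_2S,$$
where the last inequality uses $S\ge T^\alpha$. For single hints take $i=0$, $\alpha'=\frac12$ and $q'=1$.

Put $e_t=|h_t-m_t|$ and $\xi_t=\sigma_t+2e_t+e_t^{q'}\sigma_t^{1-q'}$, with $\xi_t=0$ when $\sigma_t=0$. By (1), $\Xi=\sum_t\xi_t$ satisfies $\mathbb E\Xi\le4L$.

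Let $\kappa=2^{-j}$ and consider the bid $h_t+d$, where $d=\sigma_t^{1-1/q'}(\kappa(1-h_t))^{1/q'}$. The weighted AM–GM inequality gives $d\le\sigma_t/\kappa+\kappa^{q'}(1-h_t)$.

- If $h_t+d\ge m_t$, the loss is at most $d+e_t\le\sigma_t/\kappa+\kappa^{q'}(1-m_t)+2e_t$.
- If $h_t+d<m_t$, then $d<e_t$, and the loss is at most $1-h_t=d^{q'}\sigma_t^{1-q'}/\kappa\le e_t^{q'}\sigma_t^{1-q'}/\kappa$.

Thus this expert has loss at most $\kappa^{q'}Y_t+\Xi/\kappa$ up to time $t$. By Lemma 1(b),
$$1+G_t\lesssim\kappa^{q'}Y_t+\Xi/\kappa+i+j+1.$$
Let $\kappa_*=\min\{1,(L/Y_t)^{\alpha'}\}\ge1/T$, and choose $j$ with $\kappa_*/2<\kappa\le\kappa_*$. Then $\kappa^{q'}Y_t\le L/\kappa_*$ and $j+1\lesssim L/\kappa_*$. Moreover $L/\kappa_*\le2\max\{L,L^{1-\alpha}Y_t^\alpha\}$, because $T^{\alpha'-\alpha}\le2$. So (3) holds with $Z$ a constant multiple of $1+\Xi/L$. ∎

## Appendix B. Proofs of Theorems 1 and 2

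Write $M=\min\{q,\log(eT/L)\}\ge1$.

### B.1 Upper Bounds

In epoch $i$, Hint loses at most $2^i+1$. By Lemma 1(b), Algorithm 1 loses $O(2^i)$ in that epoch. Its total loss, and hence its regret, is therefore $O(1+G_T)=O(ZS)$.

Let $b^*$ be a best fixed bid. We may assume that $b^*$ loses no more than the algorithm, since otherwise the regret is negative. Put $H_i=\log(e+|b^*-c_i|/\delta_i)$. The interval $A_d$ containing $b^*$ has $\log(1/p_d)\asymp H_i$.

By Lemmas 1(a) and 2, the regret against $b^*$ in epoch $i$ is $O(H_i+\sqrt{2^iH_i})$. It is also $O(2^i)$. It is therefore
$$O\big(\sqrt{2^iH_i}\big). \tag{4}$$

Next we locate $b^*$. If $0\le b<b'\le1$, the losses of $b$ and $b'$ in round $t$ add up to at least $(b'-b)(1-m_t)$. Indeed, if $m_t>b$ then $b$ loses $1-m_t$, and otherwise $b'$ loses at least $b'-b$.

Let $Y^{(i)}$ be the value of $Y_t$ just before epoch $i$. On the earlier rounds $c_i$ loses no more than $b^*$, so
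$$|b^*-c_i|\,Y^{(i)}\lesssim ZS. \tag{5}$$

Put $\theta_i=2^i/(ZS)\le1$. Since $1/\delta_i\le T/(L\theta_i)$, we always have
$$H_i\lesssim\log(eT/L)\log(e/\theta_i).$$
For finite $q$ we obtain a second bound. Apply (3) just before epoch $i$, where its left side is at least $2^i$. One of three cases holds.

1. $2^i\le Z\log(eS)$. All such epochs together lose $O(Z\log(eS))=O(Z\sqrt S)$.
2. $2^i\le ZL$. Then $\theta_i\le(L/T)^\alpha$, so $1/\delta_i\le T/(L\theta_i)\le\theta_i^{-q-2}$.
3. $2^i\le ZL^{1-\alpha}(Y^{(i)})^\alpha$. Then $Y^{(i)}\ge T\theta_i^{q+1}$, and (5) gives $|b^*-c_i|/\delta_i\lesssim\theta_i^{-q-2}$.

In cases 2 and 3, $H_i\lesssim q\log(e/\theta_i)$. Summing (4) over the epochs bounds the regret by a constant times
$$Z\sqrt S+\sqrt{ZSM}\sum_i\sqrt{\theta_i\log(e/\theta_i)}\lesssim Z\sqrt{SM}.$$
Taking expectations gives $\mathrm{Reg}\lesssim\min\{S,\sqrt{SM}\}$. For single hints, $M=1$ and $\sqrt S=(TL)^{1/4}$. ∎

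### B.2 A Lower-Bound Lemma

It suffices to prove the lower bounds for hint intervals. For single hints, take the construction for $q=1$ and replace $\sigma_t$ by $|h_t-m_t|$. This satisfies (1) for every $q$.

Throughout the lower bounds, put $w=S/T$, so that $w^{1+1/q}=L/T$.

An *idle* round has $(v,m,h,\sigma)=(1,1,1,0)$ in the fixed-value problem and $(0,0,0,0)$ otherwise. Our comparators in the latter case have $f(0)=0$. Idle rounds therefore pay nothing to the bidder or to the comparator.

We first note that $R^*\ge\frac14$ in every setting. Play one round with $v=1$, $h=0$, $\sigma=\frac12$ and $m$ uniform on $\{0,\frac12\}$, and leave the rest idle. The bidder earns at most $\frac12$ in expectation, while $f(v)=mv$ earns $\frac34$. Consequently, **absolute additive constants in lower bounds may be ignored**.

**Blocks.** A block has a fixed length $n$, a law $\nu$ for $v$, and a *band* $[a(v),a(v)+\delta]\subset[0,v-\frac14]$. Draw a Poisson$(n/2)$ number of independent pairs $(v,x)$, with $v\sim\nu$ and $x$ in the band, according to the equal-revenue law
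$$\mathbb P(x\le b\mid v)=\frac{v-a(v)-\delta}{v-b},\qquad a(v)\le b\le a(v)+\delta.$$
This law has an atom at $a(v)$ and density at least $\frac14$ inside the band. Also $\delta\le\mathbb P(x>a(v)\mid v)\le4\delta$.

Play the pairs in order, stopping after $n$ of them, with $h=a(v)$ and $\sigma=4\delta^{1+1/q}$. Take $m=x$, or let $m$ be $x$ rounded up to a grid that contains the ends of the band. Unused rounds are idle. The moment condition in (1) holds.

**Tests.** A test is a set $R$ of possible pairs in one block. Let $X_R$ be the number of drawn pairs in $R$, and let $\mu_R$ be its Poisson mean. The test is *high* if $X_R\ge\mu_R$ and *low* otherwise.

The adversary makes finitely many tests, each chosen from the outcomes of earlier ones. The parameters $\nu$ and $a(\cdot)$ of a block may depend on outcomes in earlier blocks. At the end the adversary chooses $f\in\mathcal F$ from all the outcomes.

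**Lemma 4.** *Suppose that the following always hold.*

- *Tests in the same block are disjoint.*
- *In each block, for every $v$ in the support of $\nu$, $f(v)$ lies in the band, and on the grid if one is used.*
- *We have $x\le f(v)$ throughout every high test and $x>f(v)$ throughout every low test.*

*Then every policy has*
$$\mathrm{Reg}\ge\frac1{16}\,\mathbb E\sum_R\min\{\mu_R,\sqrt{\mu_R}\}-\sum_{\rm blocks}\frac{10}n.$$

*Proof.* For each block, let $\mu$ be its Poisson intensity and put $\beta=\int(v-a(v)-\delta)\,d\mu$. Given the past and $v$, no bid earns more than $v-a(v)-\delta$ in expectation. So the bidder earns at most $\mathbb E\beta$ in the block.

The reward of $f$ on a pair is $\psi(v,x)=(v-f(v))\mathbf 1\{x\le f(v)\}$. The equal-revenue property gives $\int\psi\,d\mu=\beta$.

By disjointness, each $X_R$ is Poisson$(\mu_R)$ given the earlier counts. Now condition on all the counts, which determine all the blocks, all the tests and $f$. Each test $R$ contains $X_R$ independent points whose law is the normalized restriction of $\mu$. Outside the tests the process is still Poisson with intensity $\mu$.

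Let $\bar\psi_R$ be the $\mu$-average of $\psi$ on $R$. It is at least $\frac14$ on high tests and zero on low tests. The conditional mean reward of $f$ on the drawn pairs of the block is therefore
$$\beta+\sum_R(X_R-\mu_R)\bar\psi_R\ \ge\ \beta+\frac14\sum_R(X_R-\mu_R)_+.$$

A Poisson variable $X$ of mean $\lambda$ has second and fourth central moments $\lambda$ and $\lambda+3\lambda^2$. Hölder's inequality gives
$$\mathbb E(X-\lambda)_+=\tfrac12\mathbb E|X-\lambda|\ge\frac{\lambda}{2\sqrt{1+3\lambda}}\ge\tfrac14\min\{\lambda,\sqrt\lambda\}.$$
Finally, each drawn pair that is not played costs $f$ at most $1$. With $\lambda=n/2$, the expected number of such pairs is $\mathbb E(X-2\lambda)_+\le\mathbb E(X-\lambda)^4/\lambda^3\le10/n$. ∎

### B.3 Lower Bounds

We may assume $S\ge48$. Put
$$J=\min\big\{\lfloor S/48\rfloor,\ 1+\lfloor\min\{q,\log_3(1/w)\}\rfloor\big\}\asymp\min\{S,M\},\qquad s=\frac S{48J}\ge1.$$
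For $j=1,\dots,J$, block $j$ has $v=1$, band width $\delta_j=3^{J-j}w/4\le\frac14$ and length $n_j=\lfloor s/\delta_j\rfloor$. No rounding is used.

The first band is $[0,\delta_1]$. In each block, test the open middle third of the band. The next band is the upper third if the test is high and the lower third if it is low. Let $f$ be a constant in the third selected last. The hypotheses of Lemma 4 hold.

The total length is at most $6s/w\le T$. Since $J-1\le q$,
$$\sum_t\sigma_t\le4Js\,\delta_1^{1/q}\le\frac S{12}\cdot3w^{1/q}\le L.$$
Each test has $\mu_R\ge n_j\delta_j/24\ge s/48$, and $\sum_j1/n_j\le2\sum_j\delta_j<1$. Lemma 4 now gives
$$R^*\gtrsim J\sqrt s\asymp\min\{S,\sqrt{SM}\}.\qquad∎$$

## Appendix C. Proofs of Theorems 3–6

### C.1 Approximation by Tubes

**Lemma 5.** *Let $f$ be 1-Lipschitz. Suppose that a node on $I_0$ has $\omega=|I_0|$, $B(v)=[\ell(v)-\omega,\ell(v)+\omega]$, and $|f-\ell|\le\omega$ on $I_0$. One can choose a node on each dyadic interval $I\subset I_0$ of the tree, each a child of the node chosen on the parent interval, such that*
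$$f(v)\in B_I(v)\ \text{ and }\ |f(v)-\ell_I(v)|\le\omega_I\le|I|\quad(v\in I),\qquad\sum_I\frac{\omega_I^2}{|I|}\le18|I_0|.$$

*Proof.* Let $D(I)$ be the uniform distance on $I$ between $f$ and its chord over $I$. Then $D(I)\le|I|/2$. Let $\gamma_I$ be the difference between $f$ and this chord at the midpoint of $I$.

The Haar coefficient of $f'$ on $I$ is $2\gamma_I/\sqrt{|I|}$. Bessel's inequality therefore gives $\sum_I\gamma_I^2/|I|\le|I_0|/4$.

If $I_1,I_2$ are the halves of $I$, then $D(I)\le|\gamma_I|+\max\{D(I_1),D(I_2)\}$. Using $(x+y)^2\le3x^2+\frac32y^2$, we get
$$\frac{D(I)^2}{|I|}\le\frac{3\gamma_I^2}{|I|}+\frac34\Big(\frac{D(I_1)^2}{|I_1|}+\frac{D(I_2)^2}{|I_2|}\Big).$$
Sum this down to any finite depth. The terms $D^2/|I|$ at the next depth add up to at most $|I_0|/4$. Rearranging yields
$$\sum_ID(I)^2/|I|\le4|I_0|. \tag{6}$$

Suppose that the node on $I$ has been chosen, and let $I'$ be a half of $I$. The chord of $f$ over $I'$ is within $\omega_I$ of $\ell_I$, so $D(I')\le2\omega_I$. Round the two endpoint differences between this chord and $\ell_I$ to the nearest multiples of $\omega_I/8$. This defines an admissible $\ell_{I'}$ with
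$$|f-\ell_{I'}|\le D(I')+\omega_I/16\quad\text{on }I'.$$
Let $\omega_{I'}$ be the least multiple of $\omega_I/8$ that is at least this bound. It is admissible, $f(v)\in B_{I'}(v)$ for $v\in I'$, and
$$\omega_{I'}\le D(I')+\omega_I/4.$$
By induction, $\omega_{I'}\le|I'|$. Squaring the last display also gives
$$\frac{\omega_{I'}^2}{|I'|}\le\frac{2D(I')^2}{|I'|}+\frac14\cdot\frac{\omega_I^2}{|I|}.$$
Each interval has two halves, so by (6) the sum $V=\sum_I\omega_I^2/|I|$ satisfies $V\le|I_0|+8|I_0|+V/2$. ∎

### C.2 Upper Bounds in Theorems 3–5

Fix a realization of the environment and a comparator $f$. Let $\Lambda$ be the total loss of Algorithm 2. By Lemmas 1(b) and 3, $\Lambda\lesssim ZS$, which also bounds the regret. Let $N$ be the power of two with $T/(2S)<N\le T/S$, and put $K'=\min\{K,\sqrt T\}$.

**Step 1: choosing a skeleton.** If $K<\infty$, call an interval with endpoints $x<x'$ *active* if $f(x)<m_t\le f(x')$ for some $t$. Since $f$ is monotone, at most $K$ dyadic intervals of each length are active. On an inactive interval,
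$$\rho_t(b)\ge\rho_t(f(v_t))\qquad\text{whenever }f(x)\le b\le f(v_t), \tag{7}$$
because $b$ and $f(v_t)$ either both win or both lose.

If $K=\infty$, call every interval active. In that case the proof does not use monotonicity.

Take as pieces the active cells and the maximal runs of inactive cells. There are $k\le\min\{N,2K+1\}$ of them. For a one-cell piece, take the level nearest to $Nf$ at its midpoint. For a longer piece, take the level nearest to $Nf$ at its left endpoint. Break ties upward.

If $f$ is monotone, the levels are nondecreasing. If $K=\infty$, consecutive levels differ by at most one. In both cases we obtain a skeleton.

The number of $(N,k)$-skeletons is at most
$$\binom{N-1}{k-1}2^k\binom{2N+k}k\le\Big(\frac{6e^2N^2}{k^2}\Big)^k.$$
Write $H=H(N,k)$. Since $H\ge\max\{k,\log(eN)\}$, our skeleton has prior at least $e^{-O(H)}$. By Lemma 1(a), the regret of Algorithm 2 against it is
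$$O\Big(H+\sqrt{HT/N}+\Lambda\sqrt{HN/T}\Big)=O\big(H+Z\sqrt{HS}\big). \tag{8}$$

**Step 2: the regret of the skeleton.** Write $n_I$ for the number of rounds with $v_t\in I$. On a piece $P$ longer than one cell, (7) and Lemma 2 give regret $O(1+\sqrt{n_P/N})$ against $f$.

On each one-cell piece, use the nodes of Lemma 5. Call $I$ *expanded* if it is active, $n_I\omega_I>1$, and it is either such a cell or a half of an expanded interval. Expanded intervals have $|I|>1/T$, because $\omega_I\le|I|$.

The node on $I$ has regret $O(1+\sqrt{n_I\omega_I})$ against each of its experts, by Lemma 1(c). Starting from the cell, we compare it with one expert as follows.

- If $n_I\omega_I\le1$, use the top expert. Its regret against $f$ is at most $2n_I\omega_I\le2$.
- If $n_I\omega_I>1$ and $I$ is inactive, use the Const expert. Projection onto $B_I(v_t)$ is monotone and 1-Lipschitz, so it preserves (2). The interval of this expert contains $f(x)$, where $x$ is the left endpoint of $I$. The projection of $f(x)$ lies in $[f(x),f(v_t)]$. By (7) and Lemma 2, the regret against $f$ is $O(1+\sqrt{n_I\omega_I})$.
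- If $I$ is expanded, use the pair of chosen children and continue on both halves.

A half $I'$ of $I$ has $n_{I'}\omega_{I'}\le3n_I\omega_I$. The cost of an unexpanded half can therefore be charged to its expanded parent. By Cauchy–Schwarz over the pieces, the regret of the skeleton against $f$ is
$$O\big(k+\sqrt{kS}+\Sigma\big),\qquad\text{where }\Sigma=\sum_{I\ \rm expanded}\sqrt{n_I\omega_I}. \tag{9}$$

**Step 3: summing over scales.** Consider expanded intervals of length $\lambda\le1/K'$. There are at most $K$ of them. There are also at most $T\lambda$, since each has $n_I>1/\lambda$. Hence there are at most $K'$, and they contribute at most $\sqrt{K'T\lambda}$ to $\Sigma$. Summing over dyadic $\lambda\le\min\{1/N,1/K'\}$ gives $O(\min\{\sqrt{K'S},\sqrt T\})$.

Let $J$ be the number of remaining dyadic lengths, namely those in $(1/K',1/N]$. Over the expanded intervals of these lengths, Hölder's inequality and Lemma 5 give
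$$\sum\sqrt{n_I\omega_I}\le\Big(\sum n_I\Big)^{1/2}\Big(\sum|I|\Big)^{1/4}\Big(\sum\frac{\omega_I^2}{|I|}\Big)^{1/4}\le(JT)^{1/2}J^{1/4}\,18^{1/4}.$$
Therefore
$$\Sigma\lesssim\min\{\sqrt{K'S},\sqrt T\}+\sqrt T\,J^{3/4}. \tag{10}$$

**Step 4: conclusion.** We have $k\le H$, and either $H\le\sqrt{HS}$ or $S\le\sqrt{HS}$. Combining (8), (9) and $\Lambda\lesssim ZS$, the regret is
$$O\big(Z\min\{S,\sqrt{HS}+\Sigma\}\big).$$
The function $H(N,\cdot)$ is increasing on $[1,N]$.

- If $KS\le T$, then $H\lesssim K\log(eT/(KS))$. Also $K'<2N$, so $J\le1$, and $J=1$ forces $T<2KS$. Hence $\Sigma\lesssim\sqrt{KS}$ by (10).
- If $KS>T$, then $H\le N$ gives $\sqrt{HS}\le\sqrt T$. Also $J\lesssim\log(e+K'S/T)$.

In both cases the regret is $O(Z\min\{S,\Phi\})$, uniformly in $f$. Taking expectations completes the proof. ∎

### C.3 Lower Bounds in Theorems 3–5

In both constructions below the band width satisfies $\delta\le w/4$. Hence $\sigma_t\le w^{1+1/q}=L/T$ in every round, and the budget is met.

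**First construction: binary searches over values.** Put
$$\delta=w/4,\qquad k=\min\{K-1,\lfloor1/w\rfloor\},\qquad d=\lfloor\log_2(2/(kw))\rfloor\ge1.$$
Round to the grid $\{0,\delta,\dots,k\delta\}\subset[0,\frac14]$, which has at most $K$ points. Divide $[\frac12,1]$ into $k$ equal intervals, and give the $i$-th the band $[(i-1)\delta,i\delta]$.

Run a binary search in each of these intervals. One step is a block in which $v$ is the midpoint of the current interval, with the test $\{x>(i-1)\delta\}$. Keep the left half if the test is high and the right half if it is low. Make $Q=\min\{kd,\lfloor S\rfloor\}$ steps in total, at most $d$ in each search, using blocks of length $n=\lfloor T/Q\rfloor$.

Each final interval has length at least $2^{-d}/(2k)\ge\delta$. Let $f$ rise linearly from $(i-1)\delta$ to $i\delta$ across the $i$-th final interval, and be constant between, before and after these intervals. Then $f\in\mathcal F$, $f(0)=0$, and Lemma 4 applies.

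Each test has $\mu_R\ge n\delta/2\ge S/(16Q)$. Also $Q/n\le2Q^2/T\le2kdw=O(1)$. Thus
$$R^*\gtrsim\sqrt{QS}\asymp\min\big\{S,\sqrt{kS\log(e/(kw))}\big\}.$$
If $KS\le T$, then $k=K-1$, and this is the required bound. If $KS>T$, then $k\ge1/(2w)$, and the bound is at least a constant times $\min\{S,\sqrt T\}$. This suffices when $K'w<2^{18}$, where again $K'=\min\{K,\sqrt T\}$.

**Second construction: perturbing a line at all scales.** Suppose that $K'w\ge2^{18}$. Choose powers of two $\delta\in(w/8,w/4]$ and $\Delta\in[4/K',8/K')$. Put
$$J=\lfloor\log_{4096}(\delta/\Delta)\rfloor\asymp\log(K'w),\qquad\varepsilon=\frac1{16\sqrt J},\qquad\lambda_j=64^{-j}\delta.$$
Then $J\ge1$. Since $64\sqrt J\le64^J$,
$$\Delta\le\varepsilon\lambda_J/4. \tag{11}$$

Use a single block of length $T$. Let $v$ be uniform on the midpoints of the dyadic intervals of length $\Delta$ in $[\frac12,1]$. Take $a(v)=(v-\frac12)/2$ and band width $\delta$. Round to the grid $\frac\Delta4\mathbb Z\cap[0,\frac12]$. It contains the ends of all the bands and has $2/\Delta+1\le K$ points.

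We define functions $g_0,\dots,g_J$ on $[\frac12,1]$, starting from $g_0=a+\delta/2$. At stage $j$, the function $g_{j-1}$ is affine on each dyadic interval $I$ of length $\lambda_j$. Call $I$ *live* if the slope there is within $\frac18$ of $\frac12$. If $I$ is not live, put $g_j=g_{j-1}$ on $I$. If it is live, test
$$R_I=\{(v,x):\ v\text{ lies in the middle half of }I,\ \ |x-g_{j-1}(v)|\le\varepsilon\lambda_j/8\},$$
and set $g_j(v)=g_{j-1}(v)\pm\varepsilon\,\mathrm{dist}(v,\partial I)$ on $I$. The sign is positive if the test is high and negative if it is low.

*The comparator.* All slopes stay in $[\frac14,\frac34]$. At each possible value $v$, let $f(v)$ be $g_J(v)$ rounded up to the grid. Consecutive values of $f$ then differ by a number in $[0,\Delta]$. Set $f(0)=0$, interpolate linearly, and keep $f$ constant after the last point. This gives $f\in\mathcal F$.

*The hypotheses of Lemma 4.* Over the middle half of a live interval $I$ at stage $j$, we have $|g_j-g_{j-1}|\ge\varepsilon\lambda_j/4$. All later perturbations add up to at most $\varepsilon\lambda_j/126$. Later tests have half-height at most $\varepsilon\lambda_j/512$, and by (11) the rounding is at most $\varepsilon\lambda_j/16$.

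So all later tests, and $f$ at the possible values, lie within $\varepsilon\lambda_j/10$ of $g_j$. Since $\frac14-\frac1{10}>\frac18$, the later tests avoid $R_I$, and $f$ passes on the required side of $R_I$. The same estimates keep all the tests, and $f$ at the possible values, within $\varepsilon\lambda_1<\delta/2$ of $g_0$. They therefore lie inside the band.

*The number of tests.* Put $u_j=g_j'-\frac12$. On each interval of length $\lambda_j$, the function $u_{j-1}$ is constant. On that interval, $u_j-u_{j-1}$ has mean zero and absolute value at most $\varepsilon$, whatever the outcome of the test. Hence the average of $u_j^2$ over $[\frac12,1]$ is at most $J\varepsilon^2=\frac1{256}$. By Chebyshev's inequality, at least three quarters of the intervals are live at every stage. Stage $j$ thus has at least $3/(8\lambda_j)$ tests.

*The gain.* The middle half of $I$ has $\nu$-probability $\lambda_j$, and the density of $x$ is at least $\frac14$. Therefore
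$$\mu_{R_I}\ge\frac T2\cdot\lambda_j\cdot\frac14\cdot\frac{\varepsilon\lambda_j}4=\frac{T\varepsilon\lambda_j^2}{32}\ge1,$$
where the last inequality follows from (11) and $\Delta\ge4/\sqrt T$. Each stage contributes at least a constant times $\sqrt{T\varepsilon}$ to the sum in Lemma 4. Hence
$$R^*\gtrsim J\sqrt{T\varepsilon}\asymp\sqrt T\,J^{3/4}\asymp\Phi.$$

This proves Theorem 5. Its case $K=\infty$ gives Theorems 3 and 4, since $S/\sqrt T=\sqrt L$ for single hints. The lower bounds use monotone comparators, and the upper bound for $K=\infty$ does not use monotonicity. The statements for all 1-Lipschitz maps and Corollary 1 follow. ∎

### C.4 Proof of Theorem 6

The regret bounds were proved in Appendices B.1 and C.2, and the algorithms use only $T$ and the observations. It remains to check the running time.

Hint has $O(\log^2T)$ experts. Algorithm 1 has $O(T)$ further experts in each epoch, and a best fixed bid can be found among the past $m_t$.

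Each Const tree and each tube tree has bounded branching and depth $O(\log T)$. Widths grow by at most a constant factor per level. These rules therefore have polynomial size. The rule that a skeleton runs on a piece depends only on $N$, the piece and its level, and there are polynomially many such triples.

For fixed $(N,k)$, all skeletons have the same prior and rate. The ML-Prod weight of a skeleton is its prior times a product of factors, one for each piece and its level. A forward and backward dynamic program therefore computes the total weight of the skeletons that use a given piece and level. Its state consists of the current endpoint, the current level, the number of pieces used and the variation used. The same program counts the skeletons. These totals determine the bid distribution of Algorithm 2 in polynomial time. ∎
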